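\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Arc-transitive circulants]{A short elementary proof of the structure theorem for arc-transitive circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Xia and Zhou, building on work of Kov\'acs and Li, proved that every connected arc-transitive circulant decomposes uniquely into a normal circulant, complete graphs and an edgeless graph, and that the decomposition gives its automorphism group. The existing proofs rest on the structure theory of Schur rings over cyclic groups. We give a short, self-contained proof of the full theorem that does not use this theory. The CI-property of these digraphs follows as a corollary.
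\end{abstract}

\maketitle

\section{Introduction}

Digraphs are finite and may have loops. For a subset $S$ of a finite cyclic group $Z$, written additively, $\Cay(Z,S)$ is the digraph on $Z$ with arcs $(x,x+s)$, $s\in S$. It is connected if and only if $S$ generates $Z$. A \emph{circulant} is a digraph isomorphic to some $\Cay(Z,S)$. It is \emph{normal} if its automorphism group has a normal regular cyclic subgroup. The normalizer of the translation group in $\Sym(Z)$ consists of the \emph{affine} permutations $x\mapsto ux+t$. So a circulant is normal if and only if it can be written as $\Cay(Z,S)$ with all automorphisms affine.

In the tensor product $\Sigma\times\Sigma'$, the vertex $(x,x')$ points to $(y,y')$ when $x$ points to $y$ and $x'$ points to $y'$. In the lexicographic product $\Sigma[\overline\K_b]$, with vertex set $V(\Sigma)\times\{1,\dots,b\}$, the vertex $(x,i)$ points to $(y,k)$ when $x$ points to $y$. We write $\K_k$ for the complete graph, $\C_4$ for the undirected $4$-cycle, and $\Sy_k$ for the symmetric group.

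\begin{theorem}[{Li, Xia and Zhou \cite[Theorem 1.1]{LXZ}}]\label{main}
For every connected arc-transitive circulant $\Gamma$ of order $n$ there are a connected arc-transitive normal circulant $\Gamma_0$ of order $n_0$ and positive integers $n_1,\dots,n_r,b$, where $r\ge0$, such that
\begin{itemize}
\item[(i)] $\Gamma_0\not\cong\C_4$;
\item[(ii)] $n_i\ge4$ for $i=1,\dots,r$;
\item[(iii)] $n=n_0n_1\cdots n_rb$, and $n_0,n_1,\dots,n_r$ are pairwise coprime;
\item[(iv)] $\Gamma\cong(\Gamma_0\times\K_{n_1}\times\dots\times\K_{n_r})[\overline\K_b]$;
\item[(v)] $\Aut(\Gamma)\cong\Sy_b\wr(\Aut(\Gamma_0)\times\Sy_{n_1}\times\dots\times\Sy_{n_r})$.
\end{itemize}
The triple $(\Gamma_0,\{n_1,\dots,n_r\},b)$ with these properties is unique, up to isomorphism of $\Gamma_0$.
\end{theorem}

Here $\Gamma_0$ may be a single loop, and the wreath product refers to the coordinatewise action on $n/b$ points.

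\subsection*{Previous proofs}
Kov\'acs \cite{Kov} and Li \cite{Li} independently gave a recursive description of arc-transitive circulants. The existence of the decomposition is in \cite[Theorem 4]{Kov}, and the full statement is from \cite{LXZ}. See \cite{JJLL} for a recent application.

All the proofs we know of take their main step from the structure theory of Schur rings over cyclic groups. In particular, \cite{LXZ} starts from a description of $\Aut(\Gamma)$ that follows from the classification of Leung and Man \cite{LM1,LM2} and the normality theory of Evdokimov and Ponomarenko \cite{EP1}. Uniqueness is then proved in \cite{LXZ} in three stages. One shows that the automorphism group of a connected arc-transitive normal circulant has only one regular cyclic subgroup, deduces the CI-property by Babai's criterion, and uses that property to cancel the complete factors.

\subsection*{What is new}
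Our contribution is a proof of Theorem~\ref{main} that uses none of these results. Put $\rad(X)=\{a\in Z:X+a=X\}$. Passing to a quotient reduces the problem to the case $\rad(S)=0$. For a prime $p\mid n$, let $U_p$ be the group of units $u$ of $\ZZ/n\ZZ$ with $u\equiv1\pmod{n/p}$. We prove the following dichotomy directly.
\begin{itemize}
\item If $U_pS=S$ for some $p$, then a complete graph splits off as a tensor factor, and its symmetric group splits off from the automorphism group (Proposition~\ref{split}).
\item Otherwise every automorphism is affine (Proposition~\ref{affine}).
\end{itemize}
Existence follows by induction. Uniqueness is read off from the second derived subgroup of the automorphism group.

We assume only textbook algebra: the Chinese remainder theorem, the structure of the units modulo a prime power, the Jordan--H\"older theorem and the simplicity of the alternating groups. In particular, we do not assume the theorems of Burnside and Schur on primitive groups with a regular cyclic subgroup.

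The tools in Section~\ref{tools} are classical, and we include their short proofs. Lemmas~\ref{basic} and~\ref{schur} are due to Schur and Wielandt \cite[Chapter IV]{Wie}. Lemma~\ref{power}(b) is essentially the last step of Schur's proof of Burnside's theorem on groups of prime degree \cite{Sch}; see also \cite{Mul}. Steps 2 and 4 of Proposition~\ref{split} adapt a device from the Schur--Wielandt treatment of primitive groups, which is also used for rational basic sets in \cite[Section 5]{EP2}. Factoring out vertices with equal neighbourhoods is standard, and is also done in \cite{LXZ}.

\section{Tools}\label{tools}

In Sections \ref{tools}--\ref{sec:affine}, $Z=\ZZ/n\ZZ$ with $n>1$, and $\Cay(Z,S)$ is connected and arc-transitive. Let $G$ be its automorphism group and $G_0$ the stabilizer of $0$. Thus $S$ is a $G_0$-orbit that generates $Z$. We write $kX=\{kx:x\in X\}$ and $X^\#=X\setminus\{0\}$.

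\subsection*{Units}
Every unit modulo a divisor of $n$ lifts to a unit of $Z$. Whenever a prime $p\mid n$ is under discussion, $P$ denotes the subgroup of $Z$ of order $p$. Then $U_p=(1+P)\setminus pZ$. This group fixes $pZ$ pointwise, and
\begin{equation}\label{orbit}
U_px=(x+P)\setminus pZ\qquad\text{for }x\notin pZ.
\end{equation}
If $p^2\mid n$, then $P\le pZ$ and the right side is all of $x+P$.

Let $m$ be the product of the distinct primes dividing $n$, doubled if $4\mid n$. The multiplicative group $1+mZ$ is the direct product, over the prime powers $p^e$ exactly dividing $n$, of the cyclic $p$-groups $1+p(\ZZ/p^e\ZZ)$ for $p$ odd and $1+4(\ZZ/2^e\ZZ)$ for $p=2$. In a nontrivial factor, the subgroup of order $p$ is $U_p$. Hence
\begin{equation}\label{principal}
\text{every nontrivial subgroup of $1+mZ$ contains some $U_p$ with $p^2\mid n$.}
\end{equation}

\subsection*{Invariant sets}
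Call a subset of $Z$, or a function on $Z$, \emph{invariant} if $G_0$ preserves it. A \emph{block} is an invariant subgroup. Since $S$ is an orbit and generates $Z$,
\begin{equation}\label{meet}
\text{the only block that meets $S$ is $Z$.}
\end{equation}
We identify a function $f$ from $Z$ to a commutative ring $R$ with the element $\sum_x f(x)[x]$ of the group ring $R[Z]$, and we put $\ul X=\sum_{x\in X}[x]$.

\begin{lemma}\label{basic}
\leavevmode
\begin{itemize}
\item[(a)] The invariant functions form a subring of $R[Z]$.
\item[(b)] If $X$ and $Y$ are invariant sets, then $g(v+X)=g(v)+X$ for all $g\in G$ and $v\in Z$. Consequently $X+Y$ is invariant, and $\langle X\rangle$ and $\rad(X)$ are blocks.
\item[(c)] If $Z=H\oplus N$ for blocks $H,N$, then $g(h+x)=g(h)+g(x)$ for $g\in G_0$, $h\in H$, $x\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g\in G$ the map $z\mapsto g(v+z)-g(v)$ lies in $G_0$. This gives (b). It also gives $f(g(x)-g(v))=f(x-v)$ for invariant $f$, so (a) follows from $(ff')(x)=\sum_v f(x-v)f'(v)$. In (c), $g(h+x)$ lies in both $g(h)+N$ and $g(x)+H$, and these cosets meet only in $g(h)+g(x)$.
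\end{proof}

\begin{lemma}\label{schur}
\leavevmode
\begin{itemize}
\item[(a)] Multiplication by a unit $u$ permutes the $G_0$-orbits. In particular, if $uS$ meets $S$ then $uS=S$.
\item[(b)] For a prime $p\mid n$, the set $S^{[p]}=\{px:0<|S\cap(x+P)|<p\}$ is invariant.
\item[(c)] If $D$ lies in a subgroup $H$ of order prime to $p$ and $pD$ is invariant, then $D$ is invariant.
\end{itemize}
\end{lemma}

\begin{proof}
For any prime $p$ and invariant set $X$, the element $\ul X^{\,p}=\sum_{x\in X}[px]$ of $\FF_p[Z]$ is invariant, and so is its support. For $p\mid n$ and $X=S$ this is (b). For $p\nmid n$ it says that $pX$ is invariant. Every unit is a product of such primes, so units permute the invariant sets, and (a) follows. For (c), note that $D=u(pD)$ for a unit $u$ with $up\equiv1\pmod{|H|}$.
\end{proof}

\subsection*{Power sums}

\begin{lemma}\label{power}
Let $X$ and $Y$ be cosets of a subgroup of order $j$ in $\FF_p^\times$.
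\begin{itemize}
\item[(a)] In $\FF_p[y]/(y^p)$, the lowest nonzero term of $\sum_{x\in X}\bigl((1+y)^x-1\bigr)$ has degree $j$.
\item[(b)] If $j<p-1$ and a permutation $\pi$ of $\FF_p$ satisfies $\pi(t+X)=\pi(t)+Y$ for all $t$, then $\pi$ is affine.
\end{itemize}
\end{lemma}

\begin{proof}
The sum $\sum_{x\in X}x^i$ is zero for $0<i<j$ and nonzero for $i=j$, and likewise for $Y$. For $0<i<p$, the coefficient $\binom xi$ is a polynomial in $x$ of degree $i$ with no constant term. This gives (a).

For (b), represent functions $\FF_p\to\FF_p$ by polynomials of degree less than $p$, and put
\[
\Delta\varphi(t)=\sum_{x\in X}\bigl(\varphi(t+x)-\varphi(t)\bigr).
\]
If $\deg\varphi>j$, then by the binomial theorem $\Delta\varphi$ has degree exactly $\deg\varphi-j$, so it is not constant. For $\varphi(t)=\pi(t)^i$ with $1\le i\le j$, however,
\[
\Delta\varphi(t)=\sum_{z\in Y}\bigl((\pi(t)+z)^i-\pi(t)^i\bigr)=\sum_{z\in Y}z^i
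\]
is constant. So the functions $\pi(t),\dots,\pi(t)^j$ all have degree at most $j$. Suppose $d=\deg\pi\ge2$, and let $i$ be least with $id>j$. Then $i\le j$ and $id\le j+d\le2j<p$. Hence $\pi(t)^i$ has degree $id>j$, a contradiction.
\end{proof}

\section{Splitting off a complete graph}

\begin{proposition}\label{split}
Suppose that $\rad(S)=0$ and that $U_pS=S$ for some prime $p\mid n$. Then there are blocks $H$ and $N\ne0$, and a set $D\subseteq H$, such that $Z=H\oplus N$ and $S=D+N^\#$. Moreover,
\[
G=\Aut(\Cay(H,D))\times\Sym(N),
\]
acting coordinatewise.
\end{proposition}

\begin{proof}
Let $H$ be the largest block contained in $pZ$, that is, the sum of all such blocks. By \eqref{meet}, $S\cap H=\emptyset$.

\smallskip
\emph{Step 1: $p$ does not divide $|H|$.}
For $s\in S$ consider the subgroup
\[
R_s=\rad\bigl(S\cap(s+H)\bigr)=\{h\in H:(h+S)\cap(s+H)=S\cap(s+H)\}.
\]
By Lemma~\ref{basic}(b), $g(R_s)=R_{g(s)}$ for $g\in G_0$. So the subgroups $R_s$ all have the same order, and since $Z$ is cyclic they are all equal. Translation by this common subgroup preserves $S$, so $R_s=0$ for all $s$.

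Now take $s\in S\setminus pZ$, so that $s+H$ misses $pZ$. If $P\le H$, then $p^2\mid n$, and \eqref{orbit} together with $U_pS=S$ gives $P\le R_s$. This is a contradiction.

\smallskip
\emph{Step 2: outside $L=H\oplus P$, the set $S$ is a union of cosets of $P$.}
By Step 1, $pH=H$, so $L=\{x:px\in H\}$. The set $S^{[p]}$ generates a block inside $pZ$, so $S^{[p]}\subseteq H$. This proves the claim.

Put $a=n/p$, a generator of $P$, and define
\[
X_h=\{x\in\FF_p:h+xa\in S\}\quad(h\in H),\qquad D=\{h\in H:X_h\ne\emptyset\}.
\]
Since $\rad(S)=0$, the set $S$ meets $L$, so $D\neq\emptyset$. Since $S\cap H=\emptyset$, no $X_h$ contains $0$. Thus $S^{[p]}=pD$, and $D$ is invariant by Lemma~\ref{schur}.

\smallskip
\emph{Step 3: $X_h=\FF_p^\times$ for all $h\in D$.}
Let $W$ be the group of units $u\equiv1\pmod{|H|}$. It fixes $H$ pointwise, and reduction modulo $p$ maps it onto $\FF_p^\times$. Let $J\le\FF_p^\times$ be the image of $\{u\in W:uS=S\}$, and put $j=|J|$. By Lemma~\ref{schur}(a), each $X_h$ with $h\in D$ is a single coset of $J$. Suppose that $j<p-1$, so that $2j<p$.

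Work in $\FF_p[Z]$ and put $y=[a]-1$. Then $\FF_p[L]=\FF_p[H][y]/(y^p)$. Write the invariant element $f=\ul S-j\ul D$ as $f_1+f_2$, where
\[
f_1=\ul{S\setminus L},\qquad f_2=\sum_{h\in D}[h]\sum_{x\in X_h}\bigl((1+y)^x-1\bigr).
\]
Here $f_1$ is a multiple of $\ul P$ by Step 2, and $f_2$ is a multiple of $y$. As $\ul P^{\,2}=\ul P\,y=0$, we get $f^2=f_2^2$.

By Lemma~\ref{power}(a), the lowest term of $f_2$ is $cy^j$ for some nonzero $c=\sum c_h[h]\in\FF_p[H]$. Since $p\nmid|H|$, we have $c^p=\sum c_h[ph]\ne0$, and so $c^2\neq0$. Therefore
\[
f^2=c^2y^{2j}+(\text{higher powers of }y)
\]
lies in $\FF_p[L]$ but not in $\FF_p[H]$. Its support is invariant and, together with $H$, generates $L$. So $L$ is a block, and $L=Z$ by \eqref{meet}. But then $|H|=n/p$ and $W=U_p$, so $J=\FF_p^\times$ by hypothesis. This is a contradiction.

\smallskip
\emph{Step 4: the splitting.}
By Steps 2 and 3, the invariant set $S\cup D$ is a union of cosets of $P$. So $N=\rad(S\cup D)$ is a block containing $P$. The block $H+N$ contains $L$, so it meets $S$ and equals $Z$. Translation by $H\cap N$ preserves $(S\cup D)\setminus H=S$, so $H\cap N=0$. Thus $Z=H\oplus N$. The set $S\cup D$ is a union of cosets of $N$ and meets $H$ in $D$. Hence $S\cup D=D+N$ and $S=D+N^\#$.

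This says that $\Cay(Z,S)=\Cay(H,D)\times\K_{|N|}$, so $G$ contains $\Aut(\Cay(H,D))\times\Sym(N)$. Conversely, $G$ acts coordinatewise by Lemma~\ref{basic}(c). On the first coordinate it preserves the arcs of $\Cay(H,D)$, because these are the projections of the arcs of $\Cay(Z,S)$.
\end{proof}

\section{The affine case}\label{sec:affine}

\begin{proposition}\label{affine}
Suppose that $\rad(S)=0$ and that $U_pS\ne S$ for every prime $p\mid n$. Then every element of $G$ is affine.
\end{proposition}

\begin{proof}
Since $U_p$ fixes $pZ$ pointwise, Lemma~\ref{schur}(a) shows that $S$ misses $pZ$ for every $p\mid n$. So $S$ consists of units. Multiplying $S$ by a unit changes neither the hypotheses nor the conclusion, so we may assume $1\in S$. Then $uS=S$ for all $u\in S$, again by Lemma~\ref{schur}(a). Thus $S$ is a group of units, and it contains no $U_p$. By \eqref{principal}, $S\cap(1+mZ)=\{1\}$. In other words,
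\begin{equation}\label{inject}
\text{two elements of the same coset $uS$ that are congruent modulo $m$ are equal.}
\end{equation}
Also, $n$ is odd or divisible by $4$, since otherwise $U_2$ is trivial.

For a prime $p\mid n$ and $s\in S$ we have
\begin{equation}\label{fibre}
S\cap(s+P)=s(S\cap U_p),\qquad |S\cap U_p|<|U_p|\le p.
\end{equation}
So $pS=S^{[p]}$ is invariant, and $pZ=\langle pS\rangle$ is a block. If $4\mid n$, then $4Z=\langle 2S+2S\rangle$ is a block too. Taking intersections shows that $mZ$ is a block.

Let $g\in G_0$, and put $d(v)=g(v+1)-g(v)\in S$. It suffices to prove that $d$ is constant. By \eqref{inject}, we need only prove that $d$ is constant modulo $4$ if $4\mid n$, and modulo each odd prime $p\mid n$.

\smallskip
\emph{Modulo $4$.}
As $2Z$ and $4Z$ are blocks, $g$ induces a permutation of $Z/4Z$ that fixes $0$ and $2$. This permutation is $x\mapsto x$ or $x\mapsto-x$.

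\smallskip
\emph{Modulo an odd prime $p$ with $p^2\mid n$.}
Here $a=n/p$ lies in the block $mZ$. So $d(v+a)\equiv d(v)\pmod m$, and $d(v+a)=d(v)$ by \eqref{inject}. This says that $g(v+a)-g(v)$ is unchanged when $v$ is replaced by $v+1$. Hence $g(v+a)=g(v)+g(a)$ for all $v$.

Let $u=1+a$, a unit. The $G_0$-orbit $uS$ contains $u$, so it contains both
\[
g(v+u)-g(v)=d(v)+g(a)\qquad\text{and}\qquad u\,d(v)=d(v)+a\,d(v).
\]
These are congruent modulo $m$, so $a\,d(v)=g(a)$ by \eqref{inject}. As $a$ has order $p$, the residue of $d(v)$ modulo $p$ does not depend on $v$.

\smallskip
\emph{Modulo an odd prime $p$ with $p^2\nmid n$.}
Here $Z=H\oplus P$, where $H=pZ$ is a block. We first show that $P$ is a block. Put $j=|S\cap U_p|<p-1$, and let $D$ be the projection of $S$ to $H$. Since $pD=pS$, the set $D$ is invariant by Lemma~\ref{schur}(c). Hence $S+P=D\cup U_pS$ is invariant. By \eqref{fibre}, so is $\ul P\cdot\ul S=j\,\ul{S+P}\in\ZZ[Z]$.

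Consider the invariant function $c=\ul S\cdot\ul{-S}$, whose values are $c(v)=|S\cap(S+v)|$. Then $\ul P\,c$ is invariant, and by Lemma~\ref{schur}(a) so is
\[
F(v)=\sum_{x\in P}c(v+x)-\sum_{u\in U_p}c(uv).
\]
If $v\in h+P^\#$ with $h\in H$, then $F(v)=c(h)$ by \eqref{orbit}. As $\rad(S)=0$, this equals $|S|$ exactly when $h=0$. So $P^\#=\{v\notin H:F(v)=|S|\}$ is invariant, and $P$ is a block.

By Lemma~\ref{basic}(c), $g(h+x)=g(h)+g(x)$ for $h\in H$ and $x\in P$. Identify $P$ with the additive group of $\FF_p$. By \eqref{fibre}, the sets $X_h=\{x\in P:h+x\in S\}$ with $h\in D$ are cosets of the subgroup of order $j$ in $\FF_p^\times$. Fix $h\in D$. The out-neighbours of a vertex $x\in P$ that lie in $h+P$ form the set $h+x+X_h$. Applying $g$ gives
\[
g(x+X_h)=g(x)+X_{g(h)}\qquad\text{for all }x\in P.
\]
By Lemma~\ref{power}(b), $g$ acts on $P$ as multiplication by some integer $\mu$. Hence $g(v)\equiv\mu v$ and $d(v)\equiv\mu\pmod p$ for all $v\in Z$.
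\end{proof}

\section{Proof of Theorem \ref{main}}

We first combine the two propositions.

\begin{proposition}\label{thin}
Let $Z$ be a finite cyclic group, and let $\Cay(Z,S)$ be connected and arc-transitive, with $S\ne\emptyset$ and $\rad(S)=0$. Then
\[
Z=M\oplus N_1\oplus\dots\oplus N_r,\qquad S=S_0+N_1^\#+\dots+N_r^\#,
\]
where $S_0\subseteq M$ and $|N_i|\ge4$, every automorphism of $\Gamma_0=\Cay(M,S_0)$ is affine, and
\[
\Aut(\Cay(Z,S))=\Aut(\Gamma_0)\times\Sym(N_1)\times\dots\times\Sym(N_r).
\]
Moreover, $\Gamma_0$ is connected and arc-transitive, and $\rad(S_0)=0$.
\end{proposition}

\begin{proof}
In Proposition~\ref{split}, the factor $\Cay(H,D)$ inherits connectedness and arc-transitivity by projection, and $\rad(D)\le\rad(S)=0$. So we can split off complete graphs until the remaining factor has order $1$ or satisfies the hypotheses of Proposition~\ref{affine}. This proves the statement with $|N_i|\ge2$ in place of $|N_i|\ge4$.

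Now absorb into $M$ each $N_i$ of order $2$ or $3$. Every permutation of such an $N_i$ is affine, so the group induced on the new $M$ still consists of affine maps. It is the whole automorphism group of the new $\Gamma_0$, because an automorphism of a tensor factor extends to the product. The last assertion follows by projection, as before.
\end{proof}

Call two distinct vertices \emph{twins} if they have the same out-neighbourhood. Thus $\Cay(Z,S)$ has no twins if and only if $\rad(S)=0$. If a digraph $\Sigma$ has no twins, then the twin classes of $\Sigma[\overline\K_b]$ are the fibres $\{v\}\times\{1,\dots,b\}$, so every automorphism permutes the fibres. A permutation that permutes the fibres is an automorphism exactly when it induces an automorphism of $\Sigma$. Therefore
\begin{equation}\label{wreath}
\Aut(\Sigma[\overline\K_b])=\Sy_b\wr\Aut(\Sigma)\qquad\text{if $\Sigma$ has no twins.}
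\end{equation}

Theorem~\ref{main} is trivial for $n=1$, so let $n>1$.

\begin{proof}[Existence]
Write $\Gamma=\Cay(Z,S)$, and put $B=\rad(S)$, $b=|B|$ and $\Sigma=\Cay(Z/B,S/B)$. Then $\Gamma\cong\Sigma[\overline\K_b]$. The digraph $\Sigma$ is connected and has no twins, and it is arc-transitive by \eqref{wreath}. Apply Proposition~\ref{thin} to $\Sigma$. The resulting $\Gamma_0$ is normal. It has no twins, so it is not $\C_4$. The orders $n_0=|M|$ and $n_i=|N_i|$ are pairwise coprime because $Z/B$ is cyclic. This gives (i)--(iv), and \eqref{wreath} gives (v).
\end{proof}

\begin{proof}[Uniqueness]
Let $(\Gamma_0,\{n_1,\dots,n_r\},b)$ be any triple as in the theorem. We recover it from $\Gamma$. Write $\Gamma_0=\Cay(\ZZ/n_0\ZZ,S_0)$ with all automorphisms affine. Since $\Gamma$ has an arc, $S_0\ne\emptyset$.

First, $\Gamma_0$ has no twins. For suppose that $0\ne a\in\rad(S_0)$. A connected arc-transitive digraph with more than one vertex has no loops, so $S_0$ misses $\langle a\rangle$. Thus $\langle a\rangle$ is a proper nonzero subgroup, and $n_0\ge4$. The vertices $0$ and $a$ have the same in- and out-neighbours, so the transposition $(0\ a)$ is an automorphism. It is affine, so its $n_0-2$ fixed points form a coset of a subgroup. Hence $n_0-2$ divides $n_0$. This forces $n_0=4$, $a=2$ and $S_0=\{1,3\}$, contrary to (i).

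Out-neighbourhoods in $\Sigma=\Gamma_0\times\K_{n_1}\times\dots\times\K_{n_r}$ are products of nonempty out-neighbourhoods in the factors, so $\Sigma$ has no twins either. By (iv), $b$ is the size of the twin classes of $\Gamma$, and $\Sigma$ is the quotient of $\Gamma$ by these classes. So $\Gamma$ determines $b$ and $\Sigma$.

The group $A=\Aut(\Sigma)$ contains $\Aut(\Gamma_0)\times\Sy_{n_1}\times\dots\times\Sy_{n_r}$, acting coordinatewise. Comparing orders in (v) and \eqref{wreath} shows that it equals this product. A group of affine maps of a cyclic group is metabelian, so the second derived subgroup of $A$ is
\[
A''=1\times\Sy_{n_1}''\times\dots\times\Sy_{n_r}''.
\]
Here $\Sy_4''$ is the regular Klein four-group, and $\Sy_k''$ is the simple alternating group of degree $k$ for $k\ge5$. So the composition factors of $A''$ determine $\{n_1,\dots,n_r\}$. Each $\Sy_{n_i}''$ is transitive, so the orbits of $A''$ are the fibres of the projection $\Sigma\to\Gamma_0$. Hence $\Gamma_0$ is isomorphic to the quotient of $\Sigma$ by the orbits of $A''$.
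\end{proof}

\section{The CI-property}

The proof of Theorem~\ref{main} is complete. The second theorem of \cite{LXZ}, which is used there to prove uniqueness, now follows quickly.

\begin{corollary}[{\cite[Theorem 1.3]{LXZ}}]
Let $Z=\ZZ/n\ZZ$. If $\Cay(Z,S)$ is connected, arc-transitive and isomorphic to $\Cay(Z,T)$, then $T=tS$ for some unit $t$.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. The subgroups $\rad(S)$ and $\rad(T)$ have the same order, so they are equal. Since units lift from quotients, we may assume that both are $0$. Apply Proposition~\ref{thin} to $S$ and to $T$. By uniqueness, the two decompositions have the same subgroups $M$ and $N_i$, and their normal factors are isomorphic. Units preserve each $N_i^\#$. So we may assume that $Z=M\neq0$, and hence that all automorphisms of $\Cay(Z,T)$ are affine. Then $T$ is an orbit of a group of units and generates $Z$, so it consists of units.

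Let $\varphi\colon\Cay(Z,S)\to\Cay(Z,T)$ be an isomorphism with $\varphi(0)=0$. The $n$-cycle $\varphi(x)\mapsto\varphi(x+1)$ is an automorphism of $\Cay(Z,T)$. It therefore has the form $z\mapsto wz+t$ with $wT=T$, and it is transitive modulo every divisor of $n$. For each prime $p\mid n$ it has no fixed point modulo $p$, so $w\equiv1\pmod p$. If $4\mid n$, it has order $4$ modulo $4$, so $w\equiv1\pmod4$. Thus $w\in1+mZ$.

If $w\ne1$, then \eqref{principal} gives a prime $p$ with $p^2\mid n$ and $U_pT=T$. By \eqref{orbit}, this contradicts $\rad(T)=0$. So $w=1$, whence $\varphi(x)=tx$ and $T=tS$.
\end{proof}

\end{document}
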